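\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}
\newcommand{\aver}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal instability exponents for inverse transport with angularly averaged data near the diffusion limit}
\author{Claude}
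\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a $C^q$ absorption coefficient in the unit ball of $\bbR^d$ from isotropic sources and angularly averaged measurements, at Knudsen number $\eps$. For $q\ge 2s$ and any $\gamma<2$, we find coefficients at distance $\theta$ whose measurement operators differ, in the $H^s\to H^{-s}$ norm, by at most
$C\theta^{1+(d+2s)/q}(e^{-c\theta^{-1/q}}+e^{-\gamma/\eps})$.
For $q>d+2s$ we prove lower bounds which show that the exponent $1/q$, the power $1+(d+2s)/q$ and the rate $2$ are all optimal. When the Knudsen number ranges over a dyadic interval, the upper and lower bounds match through the whole transition from exponential to H\"older instability.
\end{abstract}

\section{Introduction}
Let $D\subset\bbR^d$, $d\ge2$, be a smooth bounded convex domain with outer normal $n_x$. Let $\Omega=\mathbb S^{d-1}$ carry the uniform probability measure $\mu$, and put $\Gamma_\pm=\{(x,v)\in\partial D\times\Omega:\pm v\cdot n_x>0\}$. In the diffusive scaling, the stationary radiative transport equation with an isotropic source is
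\begin{equation}\label{eq:RTE}
v\cdot\nabla u+\frac{\sigma_s}{\eps}(u-\aver u)+\eps\sigma u=0\ \text{ in }D\times\Omega,\qquad u=f(x)\ \text{ on }\Gamma_- .
\end{equation}
Here $\aver u=\int_\Omega u\,d\mu$, $\eps$ is the Knudsen number, and $\sigma_s$ is a known positive constant. The inverse problem is to find the absorption $\sigma(x)\ge0$ from the averaged albedo operator
\[
\Lambda_\sigma f(x)=\frac1\eps\int_\Omega v\cdot n_x\,u(x,v)\,d\mu(v),\qquad x\in\partial D .
\]

With the angularly resolved operator $\cA_\sigma:u|_{\Gamma_-}\mapsto u|_{\Gamma_+}$, unscattered particles can be recognized by their singularity. This gives H\"older stability \cite{B09}, with constants of size $e^{C/\eps}$ \cite{LLU}; see \cite{CLW} for a linearized analysis of the loss of stability. Averaging removes that singularity, and the known reconstructions from averaged data concern weakly scattering media \cite{BLM}. As $\eps\to0$ the problem approaches the Calder\'on problem for a potential, which is exponentially unstable \cite{Man}.

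Zhao and Zhong \cite{ZZ} described the transition between the two behaviors. In the unit ball, they found $C^q$ coefficients at distance $\theta$ with
\[
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\le C\max\{e^{-t/3},\eps/t\},\qquad t=\theta^{-\frac{d}{(2d+1)q}},\quad s=\tfrac{d+6}2 .
\]
Dematt\`e, Felisi, R\"uland and Vel\'azquez \cite{DFRV} treated general geometries by the method of \cite{KRS}. Their transition also occurs at a noise level polynomial in $\eps$. The closest work is that of Bal \cite{Bal}, who proved bounds of the form $C\theta(e^{-c\theta^{-a}}+e^{-c'/\eps})$, even for $\cA_\sigma$. In general media he has $a=\frac d{(2d+3)q}$. For constant isotropic scattering, in $L^1$ operator norm, he has $a=\frac d{(2d-1)q}$, and in the unit ball any $c'<\sigma_s$ is allowed \cite[Theorems 2.8 and 2.10]{Bal}. For $\Lambda_\sigma:H^s\to H^{-s}$ he obtains the power $\theta^{1+\frac{sd}{(2d-2)q}}$ in the H\"older regime \cite[Remark 2.12]{Bal}. The order $1/\eps$ in these bounds is sharp for $\cA_\sigma$ by \cite{LLU}, but that argument does not apply to $\Lambda_\sigma$.

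In this paper we determine the optimal exponents for $\Lambda_\sigma$ in the setting of \cite{ZZ}. We reach $a=1/q$, every $c'<2\sigma_s$, and the power $\theta^{1+(d+2s)/q}$. We also prove lower bounds, from the averaged data alone, showing that none of the three can be improved.

Several tools are borrowed. The use of rotational symmetry goes back to Mandache \cite{Man}, who reached the exponent $1/q$ for the Schr\"odinger equation with complex potentials. The Borsuk--Ulam argument is standard in the theory of widths \cite{DHM}. Our exponential solutions are transport versions of those in \cite{SU,Hah}. Linearization combined with interpolation, and analytic Fredholm theory in the scattering strength, are used as in \cite{StU09,StU08}.

Section~\ref{sec:main} states the results and Section~\ref{sec:pre} collects a priori bounds. Section~\ref{sec:basic} describes the solutions without absorption. The upper bounds are proved in Section~\ref{sec:inst} and the lower bounds in Section~\ref{sec:stab}. Section~\ref{sec:concl} lists what remains open, and the Appendix contains two auxiliary lemmas.

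\section{Main results}\label{sec:main}
Write $B_r=B(0,r)$, and let $D=B_1$ and $K=\overline{B_{r_0}}$ with $0<r_0<1$. Replacing $(\eps,\sigma)$ by $(\eps/\sigma_s,\sigma_s\sigma)$, we assume $\sigma_s=1$. Fix $q,\beta>0$ and $s\ge0$. Let $\cP_\theta$ be the set of pairs $(\sigma_1,\sigma_2)$ of functions in $C^q(\bbR^d)$, supported in $K$, with
\[
0\le\sigma_i\le\theta,\qquad\|\sigma_i\|_{C^q}\le\beta,\qquad\|\sigma_1-\sigma_2\|_\infty=\theta .
\]
These are the conditions of \cite[Theorem 2.1]{ZZ} for zero background. Let $\|\cdot\|_{(s)}$ be the operator norm from $H^s(\partial D)$ to $H^{-s}(\partial D)$, and define
\[
\omega(\theta,\eps)=\inf_{\cP_\theta}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{(s)} .
\]
All statements in this section are for $0<\eps\le1$ and $0<\theta\le\theta_0$. The positive constants $\theta_0,c,C$ depend only on $d,r_0,q,\beta,s$, and on $\gamma,R,D'$ where these occur.

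\begin{theorem}\label{thm:upper}
Let $p=d+2s$ if $2s\le q$, and $p=\max\{d+q,2s\}$ otherwise. For every $\gamma<2$,
\[
\omega(\theta,\eps)\le C\theta^{1+p/q}\Big(\exp(-c\theta^{-1/q})+\exp(-\gamma/\eps)\Big).
\]
\end{theorem}

We write $\Lambda^\eps_\sigma$ when the Knudsen number varies.

\begin{theorem}\label{thm:lower}
Let $q>d+2s$ and $\alpha=1+(d+2s)/q$.
\begin{enumerate}
\item[(i)] If $\theta^{-1/q}\le c/\eps$, then $\omega(\theta,\eps)\ge\exp(-C\theta^{-1/q})$.
\item[(ii)] There is a set $\cE\subset(0,1]$, which can accumulate only at $0$, such that for $\eps\notin\cE$
\[
ce^{-2/\eps}\le\liminf_{\theta\to0}\frac{\omega(\theta,\eps)}{\theta^\alpha}\le\limsup_{\theta\to0}\frac{\omega(\theta,\eps)}{\theta^\alpha}\le Ce^{-2/\eps}.
\]
\item[(iii)] For all $\theta,\eps$ and every pair in $\cP_\theta$,
\[
\frac2\eps\int_{\eps/2}^{\eps}\log\|\Lambda^{\eps'}_{\sigma_1}-\Lambda^{\eps'}_{\sigma_2}\|_{(s)}\,d\eps'\ge\log\theta^\alpha-\frac C\eps .
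\]
\end{enumerate}
\end{theorem}

By (i), the exponent $1/q$ in Theorem~\ref{thm:upper} is optimal for $q>d+2s$. By (ii), so are the power of $\theta$ and the threshold $2$ for $\gamma$. Part (iii) leads to a two-sided estimate with no relation imposed between $\theta$ and $\eps$.

\begin{corollary}\label{cor:two}
Let $q>d+2s$ and $T=\min\{\theta^{-1/q},\eps^{-1}\}$. Then
\[
\theta^\alpha e^{-CT}\le\inf_{\cP_\theta}\ \sup_{\eps/2\le\eps'\le\eps}\|\Lambda^{\eps'}_{\sigma_1}-\Lambda^{\eps'}_{\sigma_2}\|_{(s)}\le C\theta^\alpha e^{-cT}.
\]
\end{corollary}

The last theorem treats other backgrounds and other domains, for all $q>0$ and $s\ge0$.

\begin{theorem}\label{thm:other}
Let $\sigma_0$ be measurable and supported in $K$, with $0\le\sigma_0\le R$.
\begin{enumerate}
\item[(a)] With $M=\theta^{-\frac d{(2d-2)q}}$, some pair in $\cP_\theta$ satisfies
\[
\|\Lambda_{\sigma_0+\sigma_1}-\Lambda_{\sigma_0+\sigma_2}\|_{(s)}\le C\theta M^{-s}(e^{-cM}+e^{-c/\eps}).
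\]
\item[(b)] If $\sigma_0$ is invariant under rotations of the $(x_1,x_2)$-plane, this holds with $M=\theta^{-1/q}$, for an explicit pair independent of $\eps$ and $\sigma_0$.
\item[(c)] In any smooth bounded convex domain $D'\supset D$, the same explicit pair satisfies
\[
\eps^{-1}\|\cA_{\sigma_1}-\cA_{\sigma_2}\|_{L^2(\Gamma_-)\to L^2(\Gamma_+)}\le C\theta\big(\exp(-c\theta^{-1/q})+\exp(-c/\eps)\big),
\]
where $\Gamma_\pm$ carry the measure $|v\cdot n_x|\,dS\,d\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) improves \cite[Theorem 2.1]{ZZ} for every admissible background. It is close to the results of \cite{Bal}, where the same power of $\theta$ appears. Parts (b) and (c) show that the exponent $1/q$ is not tied to zero background, to the ball, or to averaged data.
\end{remark}

\section{Preliminaries}\label{sec:pre}
Throughout the proofs,
\[
\kappa=1/\eps,\qquad N=\theta^{-1/q},\qquad\cL u=v\cdot\nabla u+\kappa(u-\aver u).
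\]
We allow complex $\kappa$ where this is stated, and otherwise $\kappa\ge1$. The solution of \eqref{eq:RTE} is $u^\sigma_f$, and $u_f=u_f^0$. We abbreviate $\Lambda_i=\Lambda_{\sigma_i}$ and $h=\sigma_1-\sigma_2$. For $Z\subset\bbR^d$, $\|\cdot\|_Z$ is the norm of $L^2(Z\times\Omega)$. Pairings $(\cdot,\cdot)$ are bilinear, and
\[
[u,w]=\int_{D\times\Omega}u(x,v)w(x,-v)\,dx\,d\mu .
\]
For solvability at real $\kappa$, traces and Green's formula, see \cite[Chapter XXI]{DL}.

\begin{lemma}\label{lem:apriori}
Let $\Re\kappa\ge\kappa_0>0$ and $0\le\sigma\le R$. The problem $(\cL+\eps\sigma)u=F$, $u|_{\Gamma_-}=f$ has a unique solution. It is holomorphic in $\kappa$, and
\[
\|u\|_D\le C(\kappa_0,R)\big(\|f\|_{L^2(\Gamma_-)}+|\kappa|\,\|F\|_D\big).
\]
\end{lemma}
\begin{proof}
Put $\rho=\aver u$. Since $\Re\eps>0$, testing with $\bar u$ gives
\[
\|u\|^2_{L^2(\Gamma_+)}+2\kappa_0\|u-\rho\|_D^2\le\|f\|^2_{L^2(\Gamma_-)}+2\|F\|_D\|u\|_D .
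\]
Let $\varphi\in H^2\cap H^1_0(D)$ solve $-\frac1d\Delta\varphi+\sigma\varphi=\bar\rho$, so that $\|\varphi\|_{H^2}\le C\|\rho\|_D$. The transpose of $\cL+\eps\sigma$ sends $\kappa\varphi+v\cdot\nabla\varphi$ to $-(v\cdot\nabla)^2\varphi+\sigma\varphi+\eps\sigma v\cdot\nabla\varphi$, whose average is $\bar\rho$. Testing with $\kappa\varphi+v\cdot\nabla\varphi$ and using $\varphi|_{\partial D}=0$, we get
\[
\|\rho\|_D\le C\big(\|u-\rho\|_D+\|u\|_{L^2(\Gamma_+\cup\Gamma_-)}+|\kappa|\|F\|_D\big).
\]
The two inequalities give the estimate. Existence follows from the real case by the method of continuity, and holomorphy by a Neumann series.
\end{proof}

Let $G:F\mapsto u$ be the solution operator for $\sigma=0$ and $f=0$. Then $\|\eps G\|\le C$, and $[GF,F']=[F,GF']$ by Green's formula.

\begin{lemma}\label{lem:id}
Let $\Re\kappa\ge\kappa_0$, and let $0\le\sigma_1,\sigma_2\le R$ vanish outside $Z$. Then
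\begin{align}
((\Lambda_1-\Lambda_2)f,g)&=-[hu^{\sigma_1}_f,u^{\sigma_2}_g],\label{eq:id}\\
|((\Lambda_1-\Lambda_2)f,g)|&\le C\|h\|_\infty\|u_f\|_Z\|u_g\|_Z,\label{eq:lip}\\
|((\Lambda_1-\Lambda_2)f,g)+[hu_f,u_g]|&\le C\|h\|_\infty\max_i\|\sigma_i\|_\infty\|u_f\|_Z\|u_g\|_Z .\label{eq:quad}
\end{align}
\end{lemma}
\begin{proof}
The function $z=u_f^{\sigma_1}-u_f^{\sigma_2}$ vanishes on $\Gamma_-$ and solves $(\cL+\eps\sigma_2)z=-\eps hu_f^{\sigma_1}$. The function $u_g^{\sigma_2}(x,-v)$ solves the transposed homogeneous equation and equals $g$ on $\Gamma_+$. Green's formula gives \eqref{eq:id}. Lemma~\ref{lem:apriori} gives $\|u_f^\sigma-u_f\|_D\le C\|\sigma u_f\|_D$, and the two inequalities follow.
\end{proof}

The proofs of Lemma~\ref{lem:apriori} and of \eqref{eq:id} use neither the shape of $D$ nor the isotropy of $f$ and $g$.

\section{The basic estimates}\label{sec:basic}
Integration along rays shows that $\rho=\aver{u_f}$ solves the Peierls equation
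\begin{equation}\label{eq:peierls}
\rho=\cK\rho+\cD f,\qquad\cK\rho=k*(1_D\rho),\qquad k(x)=\frac{\kappa e^{-\kappa|x|}}{|\mathbb S^{d-1}||x|^{d-1}} .
\end{equation}
As observed in \cite[Appendix]{ZZ}, $\cD$ is a double layer potential:
\[
\cD f(x)=-\int_{\partial D}\partial_{n_y}\Phi(x-y)f(y)\,dS(y),\qquad\Phi(x)=\frac1{|\mathbb S^{d-1}|}\int_{|x|}^\infty e^{-\kappa t}t^{1-d}\,dt .
\]
If $Y$ is a spherical harmonic of degree $m$, then $O(d)$-invariance gives $\aver{u_Y}(ry)=\rho_m(r)Y(y)$ for $|y|=1$. The profile $\rho_m$ turns out to be within a factor two of the harmonic one, whatever the Knudsen number.

\begin{lemma}\label{lem:mode}
For all real $\kappa>0$ and all $m\ge0$, we have $\frac12r^m\le\rho_m(r)\le r^m$.
\end{lemma}
\begin{proof}
Clearly $\rho_0=1$, so let $m\ge1$. Order the functions of the form $a(r)Y(y)$ by their profiles $a$. Convolution with $k$ preserves this order. Indeed, $k$ is a completely monotone function of $|x|^2$, hence a positive mixture of Gaussians by Bernstein's theorem. For $t\ge0$ the kernel $e^{ty\cdot y'}$ on the sphere is positive semidefinite, so it multiplies $Y$ by a nonnegative number.

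Let $H_+=r^mY$, $H_-=r^{2-d-m}Y$, and $A_\pm=k*(1_{\bbR^d\setminus D}H_\pm)$ in $D$. Then $0\le A_-\le A_+$. Since $\Delta\Phi=k$ away from the origin, Green's formula outside $D$ gives
\[
A_+=\cD Y+m\cS Y,\qquad A_-=\cD Y-(m+d-2)\cS Y,
\]
where $\cS$ is the single layer potential with kernel $\Phi$. Therefore
\[
\cD Y=\frac{(m+d-2)A_++mA_-}{2m+d-2},\qquad\text{so}\qquad\tfrac12A_+\le\cD Y\le A_+ .
\]
The mean value property gives $H_+=k*H_+=\cK H_++A_+$ in $D$. Also $\|\cK\|_{L^\infty\to L^\infty}\le1-e^{-2\kappa}$. Applying the order preserving operator $\sum_j\cK^j$ yields $\frac12H_+\le\aver{u_Y}\le H_+$.
\end{proof}

Fix $r_0<r_1<r_2<r_3<1$ and a radial $\phi\in C_c^\infty(B_{r_3})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{r_2}$. For $|x|\le r_1$ and $r_2\le r\le1$, the backward ray from $(x,v)$ reaches $\partial B_r$ at the time
\[
t_r=x\cdot v+\sqrt{r^2-|x|^2+(x\cdot v)^2}\ \ge\ r-|x| .
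\]
Put $y_r=(x-t_rv)/r$ and $J_rf(x,v)=e^{-\kappa t_r}f(y_r)$. The map $v\mapsto y_r$ is a diffeomorphism of the sphere, depending smoothly on $(x,r)$. On $\overline{B_{r_1}}\times\Omega$ we have
\begin{equation}\label{eq:split}
u_Y=J_1Y+u_Y^{\rm out}+u_Y^{\rm in},
\end{equation}
where
\[
u_Y^{\rm out}=\kappa\int_{r_2}^1(1-\phi(r))\rho_m(r)\,\partial_rt_r\,J_rY\,dr,\qquad u_Y^{\rm in}=\kappa\int_0^2e^{-\kappa t}(\phi\aver{u_Y})(x-tv)\,dt .
\]

Put $\hat\kappa=1+|\kappa|$. We say that an estimate holds \emph{in both ranges} if it holds uniformly for $\kappa\in(0,1]$, and also for $\Re\kappa\ge\kappa_0$ with constants depending on $\kappa_0>0$. By Lemmas~\ref{lem:mode} and~\ref{lem:apriori},
\begin{equation}\label{eq:rhoL2}
\|\aver{u_Y}\|_D\le C\|Y\|_{L^2},\qquad\|\rho_m\|_{L^2(r_2,1)}\le C\qquad\text{in both ranges.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $Y$ have degree $m$ and $\|Y\|_{L^2}=1$, and fix an integer $j\ge0$.
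\begin{enumerate}
\item[(a)] In both ranges, $\|u_Y^{\rm in}\|_{C^j(\overline{B_{r_1}}\times\Omega)}\le C|\kappa|\hat\kappa^C(1+m)^{-j}$.
\item[(b)] If $\kappa\ge1$, $|x|\le r_*\le r_1$ and $i\le j$, then $\|\nabla_x^iu_Y(x,\cdot)\|_{L^2(\Omega)}\le C(m+\kappa)^iE_m$, where
\[
E_m=e^{\kappa r_*}\Big(e^{-\kappa}+\frac{\kappa}{m+1}e^{-\kappa r_2}\Big)+\kappa^Cr_3^{m/2}.
\]
\item[(c)] If $\kappa\ge1$, $x\in K$, and $f$ contains only harmonics of degree at least $M\ge0$, then
$\|u_f(x,\cdot)\|_{L^2(\Omega)}\le C(e^{-cM}+e^{-c\kappa})\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Fourier transform of $k$ is $\aver{\kappa/(\kappa+iv\cdot\xi)}$. In both ranges it is bounded by $C\hat\kappa^2\aver{(1+|v\cdot\xi|)^{-1}}\le C\hat\kappa^2(1+|\xi|)^{-1/2}$. Off the diagonal, the kernels of $\cK$ and $\cD$ are smooth, with derivatives bounded by powers of $\hat\kappa$. So each use of \eqref{eq:peierls} with nested cutoffs gains half a derivative in the interior, at the cost of a power of $\hat\kappa$. Starting from \eqref{eq:rhoL2}, we obtain
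\begin{equation}\label{eq:reg}
\|\phi\aver{u_Y}\|_{H^l}\le C_l\hat\kappa^{C_l}\qquad\text{for every }l .
\end{equation}
The function $\phi\aver{u_Y}$ is an eigenfunction of $\sum_{a<b}(x_a\partial_b-x_b\partial_a)^2$ with eigenvalue $-m(m+d-2)$. Hence derivatives in \eqref{eq:reg} can be traded for negative powers of $1+m$, and Sobolev embedding gives (a).

(b) The chain rule and the change of variables $v\mapsto y_r$ give
\[
\|\nabla_x^iJ_rY(x,\cdot)\|_{L^2(\Omega)}\le C(m+\kappa)^ie^{-\kappa(r-r_*)}.
\]
Since $\int_0^1\rho_m\,dr\le1/(m+1)$, this handles the first two terms of \eqref{eq:split}. For the third, interpolate \eqref{eq:reg} with $\|\phi\aver{u_Y}\|_{L^2}\le Cr_3^m$.

(c) Sum \eqref{eq:split} over the harmonics of $f$. Since $0\le\rho_m\le1$, the first two terms contribute at most $C\kappa e^{-\kappa(r_2-r_0)}\|f\|_{L^2}$. The third is bounded by
\[
\sup_{B_{r_3}}|\aver{u_f}|\le C\sum_{m\ge M}(1+m)^{d/2}r_3^m\|f\|_{L^2}.\qedhere
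\]
\end{proof}

\section{The instability estimate}\label{sec:inst}
Fix an even $b\in C_c^\infty(-1,1)$ with $0\le b\le1$ and $b=1$ on $[-\frac12,\frac12]$. Put $\delta=C_*/N$. We use two kinds of bumps $b_i$:
\[
b(|x-x^i|/\delta)\ \text{ with $3\delta$-separated centers $x^i$},\qquad\text{or}\qquad b(|x|/\delta-3i),\ i\ge1 .
\]
For either kind, $\theta\sum t_ib_i$ with $|t_i|\le1$ has $C^q$ norm at most $C\theta\delta^{-q}$. This is at most $\beta$ once the constant $C_*$ is large.

Given $P$ bumps of one kind supported in $K$, and $t\in\partial[-1,1]^P$, set
\begin{equation}\label{eq:BU}
\sigma_1=\theta\sum_i\frac{1+t_i}2b_i,\qquad\sigma_2=\theta\sum_i\frac{1-t_i}2b_i .
\end{equation}
This pair lies in $\cP_\theta$. Both $h$ and $\Lambda_{\sigma_0+\sigma_1}-\Lambda_{\sigma_0+\sigma_2}$ are continuous odd functions of $t$. By the Borsuk--Ulam theorem, any $P-1$ continuous real linear functionals of them vanish simultaneously for some $t$.

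\begin{lemma}\label{lem:block}
Let $0\le\sigma_1,\sigma_2\le R+1$ vanish outside $Z\subset K$, with $\|h\|_\infty\le\theta$. Let $M\ge\frac12$, and suppose that $((\Lambda_1-\Lambda_2)Y,Y')=0$ for all harmonics $Y,Y'$ of degree less than $M$. Then
\[
\|\Lambda_1-\Lambda_2\|_{(s)}\le C\theta|Z|M^{-s}(e^{-cM}+e^{-c\kappa}).
\]
\end{lemma}
\begin{proof}
Split $f$ and $g$ at degree $M$. Each nonzero term of $((\Lambda_1-\Lambda_2)f,g)$ contains a high degree part, whose $L^2$ norm is at most $CM^{-s}$ times its $H^s$ norm. Apply \eqref{eq:lip} and Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) There is room in $K$ for $P\ge cN^d$ bumps. In a real basis, the block of degrees less than $M'$ has at most $C(M')^{2d-2}$ entries. So \eqref{eq:BU} can annihilate it for $M'=cN^{d/(2d-2)}$, and Lemma~\ref{lem:block} applies.

(b) For an integer $1\le n\le r_0/(3\delta)$, take the centers
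$x^i=\frac{r_0}2(\cos\frac{\pi i}n,\sin\frac{\pi i}n,0,\dots,0)$, $1\le i\le2n$. Define the \emph{polygon pair}
\[
\sigma_1=\theta\sum_{i\text{ even}}b_i,\qquad\sigma_2=\theta\sum_{i\text{ odd}}b_i .
\]
Say that a function has angular momentum $j$ if rotation by any angle $\vartheta$ in the $(x_1,x_2)$-plane multiplies it by $e^{ij\vartheta}$. A polynomial of degree $m$ contains only momenta $|j|\le m$.

Let $f,g$ have momenta $j,l$ with $|j|,|l|<n/2$. Both coefficients $\sigma_0+\sigma_i$ are invariant under rotation by $2\pi/n$, and $|j+l|<n$. Hence $(\Lambda_{\sigma_0+\sigma_i}f,g)=0$ unless $j+l=0$. Rotation by $\pi/n$ exchanges the two coefficients, so the two pairings agree when $j+l=0$. Thus Lemma~\ref{lem:block} applies with $M=n/2$. Taking $n$ maximal proves (b).

(c) Keep this pair. Let $u_1,u_2$ be solutions in $D'$ with absorptions $\sigma_1,\sigma_2$ and incoming data of norm one. By the analogue of \eqref{eq:id}, it suffices to bound $[hu_1,u_2]$. In $D$, the functions $U_i=u_i+\eps G(\sigma_iu_i)$ satisfy $\cL U_i=0$ and $\|U_i\|_D\le C$. The operators $T_i=\sigma_i(I+\eps G\sigma_i)^{-1}$ act on $L^2(K\times\Omega)$ with norm at most $C\theta$. They are symmetric for $[\cdot,\cdot]$, and
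\[
[hu_1,u_2]=[\sigma_1u_1,U_2]-[U_1,\sigma_2u_2]=[(T_1-T_2)U_1,U_2].
\]
Let rotations act on $x$ and $v$ together. Write $U_i=U_i'+U_i''$, where $U_i'$ collects the momenta $|j|<n/2$. The argument of (b) gives $[(T_1-T_2)U_1',U_2']=0$. Moreover $\cL U_i''=0$, and on every $B_r\subset D$ the average $\aver{U_i''}$ is orthogonal to all polynomials of degree less than $n/2$. Lemma~\ref{lem:A1} gives $\|U_i''\|_K\le C(e^{-cn}+e^{-c\kappa})$, which proves (c).
\end{proof}

For zero background the polygon pair has support of volume at most $CnN^{-d}$. So for every $\kappa\ge1$ it satisfies
\begin{equation}\label{eq:polygon}
\|\Lambda_1-\Lambda_2\|_{(s)}\le C\theta nN^{-d}(e^{-cn}+e^{-c\kappa}).
\end{equation}
To reach the rate $2$ we use radial pairs. For these the source and the detector have the same degree, so both are attenuated.

\begin{lemma}\label{lem:radial}
Fix an integer $\nu>2s$. Let a pair in $\cP_\theta$ be radial and supported in $\overline{B_{r_*}}\subset K$, with $h$ orthogonal to all polynomials of degree less than $\nu$. Then $\Lambda_1-\Lambda_2$ acts on harmonics of degree $m$ as a real scalar $\lambda_m$, and
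\[
|\lambda_m|\le C\theta r_*^d\big(\min\{1,(m+\kappa)r_*\}^\nu+\theta\big)E_m^2 .
\]
\end{lemma}
\begin{proof}
The first claim is Schur's lemma for $O(d)$. Let $Y$ be real and normalized, and put $\Psi(x)=\int u_Y(x,v)u_Y(x,-v)\,d\mu$. By \eqref{eq:quad} and Lemma~\ref{lem:basic}(b),
\[
\Big|\lambda_m+\int h\Psi\Big|\le C\theta^2r_*^dE_m^2,\qquad|\nabla^i\Psi|\le C(m+\kappa)^iE_m^2\ \text{ on }B_{r_*},\quad i\le\nu .
\]
Estimate $\int h\Psi$ either directly or after subtracting the Taylor polynomial of $\Psi$ of degree $\nu-1$.
\end{proof}

For such pairs, $\|\Lambda_1-\Lambda_2\|_{(s)}\le C\sup_m(1+m)^{-2s}|\lambda_m|$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $r_2$ close to $1$ and $\bar r\in(0,r_0)$ small, so that $2(r_2-\bar r)>\gamma$. Choose $A\ge1$ with $r_3^{A/2}\le e^{-1}$. Then
\begin{equation}\label{eq:Em}
E_m\le C\kappa^Ce^{-\kappa(r_2-\bar r)}\qquad\text{if }m\ge A\kappa,\ r_*\le\bar r .
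\end{equation}
Let $A'$ be a large constant. If $N\le A'\kappa$, use \eqref{eq:polygon} with $n$ maximal. This gives $C\theta e^{-cN}$, and the exponential absorbs any power of $N$.

Now let $N>A'\kappa$. For an integer $M\ge A\kappa$, use \eqref{eq:BU} with the first $P=M+\nu+1$ radial bumps, so that $r_*=(3P+1)\delta\le CM/N$. Impose the conditions
\[
\lambda_m=0\quad(0\le m<M),\qquad\int h|x|^{2i}\,dx=0\quad(0\le i<\nu).
\]
Since $h$ is radial, Lemma~\ref{lem:radial} applies. There is $c_1>0$ such that $r_*\le\bar r$ whenever $M\le c_1N$. For large $A'$, both $M=\lceil A\kappa\rceil$ and $M=\lfloor c_1N\rfloor$ are therefore allowed.

The first choice and \eqref{eq:Em} give
\[
\|\Lambda_1-\Lambda_2\|_{(s)}\le C\theta r_*^d(r_*^{2s}+\theta)\kappa^Ce^{-2\kappa(r_2-\bar r)}\le C\theta N^{-d-\min\{2s,q\}}e^{-\gamma\kappa}.
\]
The second choice, with $|\lambda_m|\le C\theta E_m^2$, gives $C\theta N^{-2s}e^{-\gamma\kappa}$. Together they prove the theorem.
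\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:lower}(ii) and Corollary~\ref{cor:two}]
Apply $\Delta^\nu$ to a nonzero radial function in $C_c^\infty(B_{1/2})$, and normalize the result $\varphi$ by $\|\varphi\|_\infty=1$. For large $C_*$, the pair
\[
\sigma_{1,2}(x)=\tfrac\theta2\big(b(|x|/\delta)\pm\varphi(x/\delta)\big)
\]
lies in $\cP_\theta$, and it does not depend on $\kappa$. Lemma~\ref{lem:radial} with $r_*=\delta$ gives
\begin{equation}\label{eq:single}
\frac{\|\Lambda_1-\Lambda_2\|_{(s)}}{\theta^\alpha}\le C\sup_m\Big(\frac{\min\{1,(m+\kappa)\delta\}^\nu}{((1+m)\delta)^{2s}}+N^{2s-q}\Big)E_m^2 .
\end{equation}
Fix $\kappa$ and let $\theta\to0$. For each fixed $m$, the expression under the supremum tends to zero. For $m\ge m_0(\kappa)$ and small $\theta$, the bracket is at most $4^s+1$ and $E_m\le2e^{-\kappa}$. This proves the bound for the upper limit, for every $\eps$.

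For the corollary, \eqref{eq:polygon} with $n$ comparable to $T$ gives $C\theta N^{-d}e^{-cT}$ for all $\eps'\le\eps$. If $\kappa\ge A\log N$ with a large constant $A$, then $e^{-cT/2}\le CN^{-2s}$ and we are done. If $\kappa<A\log N$, then for all $\eps'\in[\eps/2,\eps]$ the right side of \eqref{eq:single} is at most
\[
C\kappa^C(e^{-c\kappa}+N^{2s-\nu}+N^{2s-q})\le Ce^{-c'\kappa}.\qedhere
\]
\end{proof}

\section{The stability estimate}\label{sec:stab}
In this section $q>d+2s$ and $(\sigma_1,\sigma_2)\in\cP_\theta$. Let $P_\lambda$ be a standard smooth frequency cutoff to $|\xi|\le\lambda$. Since $\|h-P_\lambda h\|_\infty\le C\beta\lambda^{-q}$, we can fix $\lambda=C_0N$ so that
\begin{equation}\label{eq:low}
\|P_\lambda h\|_\infty\ge\theta/2 .
\end{equation}

\medskip\noindent\textbf{The diffusion regime.}
We construct exponential solutions and then approximate them using isotropic sources.

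\begin{lemma}\label{lem:cgo}
Let $\zeta\in\mathbb C^d$, $\zeta\cdot\zeta=0$, $|\zeta|\le c\kappa$ and $\|\sigma\|_\infty\le c$. Then $(\cL+\eps\sigma)U=0$ has a solution in $D\times\Omega$ of the form
\[
U=e^{\zeta\cdot x}(a_\zeta+z),\qquad a_\zeta(v)=\frac\kappa{\kappa+\zeta\cdot v},\qquad\|z\|_D\le C\|\sigma\|_\infty .
\]
\end{lemma}
\begin{proof}
The polynomials $(\zeta\cdot v)^j$ are harmonic, so $\aver{a_\zeta}=1$ and $\cL(e^{\zeta\cdot x}a_\zeta)=0$. We must solve $(\cL+\zeta\cdot v)z=-\eps\sigma(a_\zeta+z)$. By a Neumann series, it suffices to find a right inverse of $\cL+\zeta\cdot v$ on $L^2((-\pi,\pi)^d\times\Omega)$ of norm at most $C\kappa$.

Choose axes with $\Re\zeta$ parallel to $e_1$. As in \cite{Hah}, expand in the functions $e^{i\xi\cdot x}$, $\xi\in\mathbb Z^d+\frac12e_1$. With $\eta=(\xi-i\zeta)/\kappa$, the equation $(\cL+\zeta\cdot v)z=F$ is solved by
\[
\hat z=\frac{\aver{\hat z}+\eps\hat F}{1+iv\cdot\eta},\qquad(1-\mathsf k(\eta))\aver{\hat z}=\eps\Big\langle\frac{\hat F}{1+iv\cdot\eta}\Big\rangle,
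\]
where $\mathsf k$ is defined in Lemma~\ref{lem:A1}. The number $\kappa^2\eta\cdot\eta=|\xi|^2-2i\xi\cdot\zeta$ has modulus at least $\frac18$ if $|\zeta|\le\frac18$. In all cases its imaginary part has modulus at least $|\zeta|/\sqrt2$. Thus $|\eta\cdot\eta|\ge c\kappa^{-2}$, and Lemma~\ref{lem:A1}(a) gives $|1-\mathsf k(\eta)|\ge c\kappa^{-2}$. Hence $\|z\|\le C\kappa\|F\|$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $0\le\sigma\le c$ be supported in $K$, let $1\le M\le c\kappa$, and let $U\in L^2(D\times\Omega)$ solve $(\cL+\eps\sigma)U=0$. There is an isotropic source $f$ with
\[
\|f\|_{H^s}\le e^{CM}\|U\|_D,\qquad\|u_f^\sigma-U\|_K\le Ce^{-cM}\|U\|_D .
\]
\end{lemma}
\begin{proof}
The function $U_0=U+\eps G(\sigma U)$ satisfies $\cL U_0=0$ and $\|U_0\|_D\le C\|U\|_D$. Project $\aver{U_0}$ orthogonally in $L^2(B_{r_1})$ onto the harmonic polynomials of degree less than $M$. Write the result as $\sum_{m<M}r^mY_m$, with $Y_m$ of degree $m$. By Lemma~\ref{lem:mode}, the projection of $\aver{u_{Y_m}}$ is $c_mr^mY_m$ with $\frac12\le c_m\le1$.

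Take $f=\sum Y_m/c_m$. Then $\|f\|_{H^s}\le e^{CM}\|U\|_D$ and $\|\aver{u_f}\|_{B_{r_1}}\le2\|U_0\|_D$, and the projection of $\aver{u_f-U_0}$ is zero. Lemma~\ref{lem:A1}(b) gives
\[
\|u_f-U_0\|_K\le C(e^{-cM}+e^{CM-c\kappa})\|U\|_D\le Ce^{-cM}\|U\|_D,
\]
since $M/\kappa$ is small. Finally, $u_f^\sigma-U=u_f-U_0-\eps G\sigma(u_f^\sigma-U)$, and the last term can be absorbed on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For $|\xi|\le\lambda$, choose $\xi'\perp\xi$ with $|\xi'|=|\xi|$, and put $\zeta_{1,2}=\frac12(-i\xi\pm\xi')$. Let $U_i$ be the solution from Lemma~\ref{lem:cgo} for $\sigma_i$ and $\zeta_i$. Then $\|U_i\|_D\le Ce^\lambda$ and
\[
[hU_1,U_2]=(1+O(\lambda/\kappa))\hat h(\xi)+O(\theta^2).
\]
Apply Lemma~\ref{lem:runge} to each $U_i$, with $M$ a large fixed multiple of $\lambda$. Both lemmas apply when $N/\kappa$ is small. By \eqref{eq:id},
\[
|\hat h(\xi)|\le e^{C\lambda}\|\Lambda_1-\Lambda_2\|_{(s)}+C\theta e^{-\lambda}+C\theta^2 .
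\]
On the other hand, \eqref{eq:low} gives $\theta\le C\lambda^d\sup_{|\xi|\le\lambda}|\hat h(\xi)|$. Since $q>d$, we have $\lambda^d(e^{-\lambda}+\theta)\to0$ as $\theta\to0$. Therefore $\|\Lambda_1-\Lambda_2\|_{(s)}\ge c\theta\lambda^{-d}e^{-C\lambda}\ge e^{-C'N}$.
\end{proof}

\medskip\noindent\textbf{The linearized map.}
We identify an operator on $\partial D$ with its kernel on $\Sigma=\partial D\times\partial D$. The norm of $H^t(\Sigma)$, defined through $(1-\Delta_\Sigma)^{t/2}$, is a weighted $\ell^2$ norm of the matrix entries in spherical harmonics. Let $\Pi_M$ retain the entries with both degrees at most $M$. Put
\[
\tau=2s+\tfrac{d-1}2,\qquad\sX=B^{-\tau-1/2}_{2,\infty}(\bbR^d),\qquad\sY=B^{-\tau}_{2,\infty}(\Sigma).
\]
Fix an integer $j_0>\tau$. These Besov spaces are the real interpolation spaces with parameters $(\tau/j_0,\infty)$ of the couples $(H^{-1/2},H^{-j_0-1/2})$ and $(L^2,H^{-j_0})$ \cite{BL}. We give them the interpolation norms.

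The norm of $\sY$ is equivalent to $\sup_{M\ge1}M^{-\tau}\|\Pi_MA\|_{L^2(\Sigma)}$. The operator $\Pi_MA$ has rank at most $CM^{d-1}$ and $L^2$ operator norm at most $CM^{2s}\|A\|_{(s)}$. This and Bernstein's inequality give
\begin{equation}\label{eq:XY}
\|A\|_\sY\le C\|A\|_{(s)},\qquad\|P_\lambda g\|_\infty\le C\lambda^{d+2s}\|g\|_\sX .
\end{equation}

Fix $\chi\in C_c^\infty(B_{r_1})$ equal to one near $K$. For a distribution $g$, define
\[
((L_\kappa g)Y,Y')=-[\chi gu_Y,u_{Y'}],\qquad((\cB_\kappa g)Y,Y')=-[\chi gJ_1Y,J_1Y'],
\]
and $\cR_\kappa=L_\kappa-\cB_\kappa$. By \eqref{eq:low}, \eqref{eq:XY}, \eqref{eq:quad} and Lemma~\ref{lem:apriori}, for $\Re\kappa\ge\kappa_0$ we have
\begin{equation}\label{eq:nonlin}
\|h\|_\sX\ge c\theta^\alpha,\qquad\|\Lambda_1-\Lambda_2-L_\kappa h\|_\sY\le C(\kappa_0)\theta^2 .
\end{equation}
Note that $\alpha<2$.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
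\item[(a)] The maps $L_\kappa,\cR_\kappa:\sX\to\sY$ are holomorphic for $\Re\kappa>0$. In both ranges, $\|L_\kappa\|\le C\hat\kappa^C$ and $\|\cR_\kappa\|\le C|\kappa|\hat\kappa^C$.
\item[(b)] For real $\kappa>0$, $\|(I-\Pi_M)\cR_\kappa\|_{\sX\to\sY}\to0$ as $M\to\infty$.
\item[(c)] There are $\psi\in C^\infty(\Sigma;[0,1])$ vanishing near the diagonal, and an operator $Q$ bounded from $\sY$ to $\sX$ and from $L^2(\Sigma)$ to $H^{-1/2}$, both independent of $\kappa$, with the following property. If $e_\kappa(y,y')=\psi e^{\kappa|y-y'|}$, then $Q(e_\kappa\cB_\kappa g)=g$ for every $g\in L^2$ supported in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By interpolation, it suffices to work with the spaces $H^{-j-1/2}(\bbR^d)$ and $H^{-j}(\Sigma)$ for $j\in\{0,j_0\}$.

Let $X$ be the X-ray transform, taking values in functions on the manifold of oriented lines. The Fourier slice theorem gives $\|Xg\|_{L^2}=c\||\nabla|^{-1/2}g\|_{L^2}$ \cite[Chapter II]{Nat}. For $g$ with fixed compact support, this is at most $C\|g\|_{H^{-1/2}}$. Both $X$ and $|\nabla|$ commute with infinitesimal rigid motions, which span the tangent spaces of the manifold of lines. Consequently
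\begin{equation}\label{eq:xray}
\|X(\chi g)\|_{H^{-j}}\le C\|g\|_{H^{-j-1/2}},\qquad\|X|\nabla|(\chi\varphi)\|_{H^j_{\rm loc}}\le C\|\varphi\|_{H^{j+1/2}} .
\end{equation}
For the first bound, write $\chi g$ as a sum of derivatives of order at most $j$ of compactly supported elements of $H^{-1/2}$.

(a) Insert \eqref{eq:split} in both arguments of $[\chi gu_Y,u_{Y'}]$, where $Y,Y'$ are normalized and have degrees $m,m'$. For smooth $\Psi(x,v)$, change variables from $v$ to $y_r$ and integrate by parts with the spherical Laplacian. For every integer $l\ge1$ this gives
\begin{equation}\label{eq:smooth}
|[\chi g\Psi,J_rY']|\le C\hat\kappa^C(1+m')^{-l}\|\Psi\|_{C^{3l}}\|g\|_{H^{-l}} .
\end{equation}
By \eqref{eq:smooth}, \eqref{eq:rhoL2} and Lemma~\ref{lem:basic}(a), each term containing $u^{\rm in}$ is at most
\[
C|\kappa|\hat\kappa^C(1+m)^{-l}(1+m')^{-l}\|g\|_{H^{-l}} .
\]

The other terms are built from the forms $[\chi g\,a\,J_rY,J_{r'}Y']$. Here $a$ is $1$, $\partial_rt_r(x,v)$, $\partial_{r'}t_{r'}(x,-v)$, or the product of the last two. In each case $a$ depends only on the line through $(x,v)$. Parametrize the lines meeting $B_{r_2}$ by their entry point $ry$ into $B_r$ and their exit point $r'y'$ from $B_{r'}$. This is a diffeomorphism onto an open subset of $\Sigma$, smooth in $(r,r')$. The form then has the kernel
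\begin{equation}\label{eq:kernel}
a\,w_{r,r'}(y,y')\,e^{-\kappa|ry-r'y'|}\,X(\chi g),
\end{equation}
where $w_{r,r'}$ is the smooth density of the measure on lines. By \eqref{eq:xray}, its $H^{-j}(\Sigma)$ norm is at most $C\hat\kappa^C\|g\|_{H^{-j-1/2}}$, uniformly in $r,r'$. This bounds $\cB_\kappa$.

For the terms containing $u^{\rm out}$, apply the Cauchy--Schwarz inequality in the radial variables to each matrix entry, and then sum over the entries. Each factor $u^{\rm out}$ costs $C|\kappa|\sup_m\|\rho_m\|_{L^2(r_2,1)}$. With \eqref{eq:rhoL2}, this proves the bounds. Holomorphy follows from local boundedness and holomorphy of the matrix entries for smooth $g$.

(b) The terms containing $u^{\rm in}$ decay rapidly in $m$ and $m'$. Consider any other term whose first factor is $u_Y^{\rm out}$. By Lemma~\ref{lem:mode} and the preceding argument, its rows $m\ge m_0$ contribute at most $C_\kappa m_0^{-1/2}$ to the operator norm. Each of the finitely many other rows decays rapidly in $m'$, by \eqref{eq:smooth} with $\Psi=u_Y^{\rm out}$. Let $M\to\infty$ and then $m_0\to\infty$. The remaining term is symmetric to one of these.

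(c) Let $\psi$ equal one on the chords meeting $K$, and be supported among the chords meeting $B_{r_1}$. By \eqref{eq:kernel}, $e_\kappa\cB_\kappa g=-w_{1,1}Xg$. Define $Q$ by $(QA,\varphi)=-c_d(A,\psi X|\nabla|(\chi\varphi))$. It is bounded by \eqref{eq:xray}. The inversion formula is the polarized identity $(g,\varphi)=c_d(Xg,X|\nabla|(\chi\varphi))$.
\end{proof}

Put $S_\kappa=Qe_\kappa\cR_\kappa$. Then $(I+S_\kappa)h=Qe_\kappa L_\kappa h$, and $\|S_\kappa\|_{\sX\to\sX}\le C\kappa$ for $0<\kappa\le1$. So there is a fixed $\kappa_*\in(0,1]$ for which $I+S_{\kappa_*}$ is invertible, and
\begin{equation}\label{eq:thin}
\|h\|_\sX\le C\|L_{\kappa_*}h\|_\sY .
\end{equation}
The two remaining proofs carry this estimate to large $\kappa$ by analytic continuation.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lower}(ii)]
By Lemma~\ref{lem:lin}(b), $S_\kappa$ is compact for real $\kappa$. The identity theorem, applied modulo compact operators, shows that it is compact whenever $\Re\kappa>0$. By the analytic Fredholm theorem \cite{Ste}, a holomorphic family ``identity plus compact'' on a connected open set is invertible outside a discrete subset, provided it is invertible at one point. Let $\cE$ consist of those $\eps\in(0,1]$ for which $I+S_{1/\eps}$ is not invertible.

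Fix $\eps\notin\cE$, so that $\|h\|_\sX\le C_\kappa\|L_\kappa h\|_\sY$. For large $M=M(\kappa)$ we have
\[
\|(I-\Pi_M)\cB_\kappa h\|_\sY\le2\|L_\kappa h\|_\sY,\qquad\|e_\kappa(I-\Pi_M)\|_{\sY\to\sY}\le2e^{2\kappa}.
\]
The first bound follows from Lemma~\ref{lem:lin}(b). The second holds on $L^2$ and on $H^{-j_0}$, because $|e_\kappa|\le e^{2\kappa}$ and the commutator of $e_\kappa$ with $(1-\Delta_\Sigma)^{-j_0/2}$ is compact from $H^{-j_0}$ to $L^2$. It then holds on $\sY$ by interpolation.

Write $h=h'+h''$, with $h'=Qe_\kappa(I-\Pi_M)\cB_\kappa h$ and $h''=Qe_\kappa\Pi_M\cB_\kappa h$. Then
\[
\|h'\|_\sX\le Ce^{2\kappa}\|L_\kappa h\|_\sY,\qquad\|h''\|_{H^{-1/2}}\le C_\kappa\|L_\kappa h\|_\sY ,
\]
with $C$ independent of $\kappa$. By \eqref{eq:low}, \eqref{eq:XY} and \eqref{eq:nonlin},
\[
\theta\le\big(Ce^{2\kappa}N^{d+2s}+C_\kappa N^{(d+1)/2}\big)\big(\|\Lambda_1-\Lambda_2\|_{(s)}+\theta^2\big).
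\]
Since $\frac{d+1}2<d+2s$ and $\alpha<2$, the claim follows as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $W(z)=\Lambda^{1/z}_{\sigma_1}-\Lambda^{1/z}_{\sigma_2}$ for $\Re z>\kappa_*/2$. By \eqref{eq:id} and Lemma~\ref{lem:apriori}, $W$ is holomorphic with values in $\sY$. For small $\theta_0$, the estimates \eqref{eq:nonlin}, \eqref{eq:thin} and Lemma~\ref{lem:lin}(a) give
\[
\|W(\kappa_*)\|_\sY\ge c\|h\|_\sX,\qquad\|W(z)\|_\sY\le C_1|1+z|^{C_1}\|h\|_\sX .
\]
Choose $\ell\in\sY^*$ of norm one with $\ell(W(\kappa_*))=\|W(\kappa_*)\|_\sY$, and set
\[
F(z)=\frac{\ell(W(z))}{C_1(1+z)^{C_1}\|h\|_\sX}.
\]
Then $|F|\le1$ and $|F(\kappa_*)|\ge c$. Apply Lemma~\ref{lem:A2} to $F(\cdot+a)$ with $a=\kappa_*/2$. It gives
\[
\frac1\kappa\int_\kappa^{2\kappa}\log\frac1{|F(z)|}\,dz\le C\kappa .
\]
The integrand is nonnegative, so its mean in the variable $\eps'=1/z$ is also at most $C\kappa$. Finally, $\|W(z)\|_{(s)}\ge c|F(z)|\theta^\alpha$ by \eqref{eq:XY} and \eqref{eq:nonlin}.
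\end{proof}

The lower bound in Corollary~\ref{cor:two} follows from (i) when $N\le c\kappa$, and from (iii) otherwise.

\section{Conclusion}\label{sec:concl}
For zero background in the ball and $q>d+2s$, the instability of the averaged albedo operator is governed by the frequency $\theta^{-1/q}$. It is exponential in this frequency up to the inverse mean free path. Beyond that it is of H\"older type, with power $1+(d+2s)/q$ and limiting prefactor of order $e^{-2\sigma_s/\eps}$, the attenuation along a diameter.

Some questions remain open. At one prescribed $\eps$, our lower bounds cover $\theta\ge C\eps^q$ and, for $\eps\notin\cE$, the limit $\theta\to0$. In between they hold only after averaging over $\eps$. We do not know whether $\cE$ is empty, and the constants multiplying $\theta^{-1/q}$ are not matched. The lower bounds concern the class $\cP_\theta$ and do not give global uniqueness. For $d\ge3$, we do not know whether the exponent $1/q$ is attained near every background.

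\appendix
\section{Appendix}
The first lemma says that, without absorption, the angular average is harmonic up to an exponentially small error. Related interior estimates, also based on the integral equation for the average, are obtained in \cite[Section 6]{Bal}. We prove the form needed here.

\begin{lemma}\label{lem:A1}
\begin{enumerate}
\item[(a)] Let $\mathsf k(\eta)=\aver{(1+iv\cdot\eta)^{-1}}$. For some $\eta_0>0$, the function
\[
\mathsf m(\eta)=\frac{\eta\cdot\eta}{(1+\eta\cdot\eta)(1-\mathsf k(\eta))}
\]
is bounded and holomorphic in $\{\eta\in\mathbb C^d:|\Im\eta|<2\eta_0\}$.
\item[(b)] Let $\kappa\ge1$, and let $U\in L^2(D\times\Omega)$ solve $\cL U=0$. If $\aver U$ is orthogonal in $L^2(B_{r_1})$ to the harmonic polynomials of degree less than $M$, then
\[
\|U\|_K\le Ce^{-cM}\|\aver U\|_{B_{r_1}}+Ce^{-c\kappa}\|U\|_D .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $|\Im\eta|\le\frac12$, the function $\mathsf k$ is holomorphic with bounded gradient, and $|1+\eta\cdot\eta|\ge\frac34$. Near $0$, $1-\mathsf k$ is a power series in $\eta\cdot\eta$ with leading term $\eta\cdot\eta/d$. For real $\eta\ne0$ we have $\mathsf k(\eta)=\aver{(1+(v\cdot\eta)^2)^{-1}}<1$, and this tends to zero at infinity. So in a thin tube, $|1-\mathsf k|\ge c$ outside a neighborhood of $0$.

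(b) Let $\rho=1_D\aver U$. For $|x|<1-t$,
\begin{equation}\label{eq:ray}
U(x,v)=e^{-\kappa t}U(x-tv,v)+\int_0^t\kappa e^{-\kappa t'}\rho(x-t'v)\,dt' .
\end{equation}
Put $F=\rho-k*\rho$. Then $\|F\|_{\bbR^d}\le2\|U\|_D$, and averaging \eqref{eq:ray} gives $\|F\|_{B_{r_2}}\le2e^{-\kappa(1-r_2)}\|U\|_D$. Since $\hat k(\xi)=\mathsf k(\eps\xi)$, the function $\tilde\rho=(1-\eps^2\Delta)^{-1}\rho$ satisfies
\[
\rho-\tilde\rho=-\eps^2\Delta\tilde\rho=\mathsf m(-i\eps\nabla)F .
\]
By (a) and a contour shift, this multiplier is uniformly bounded for the norms $\|e^{-\eta_0\kappa e\cdot x}\,\cdot\,\|_{L^2}$, $|e|=1$. Finitely many half-spaces $\{e\cdot x>(r_1+r_2)/2\}$ cover $\bbR^d\setminus B_{r_2}$. Splitting $F$ accordingly gives $\|\rho-\tilde\rho\|_{B_{r_1}}\le Ce^{-c\kappa}\|U\|_D$.

Let $H$ be harmonic in $B_{r_1}$ with the boundary values of $\tilde\rho$. The same bound controls $\eps^2\Delta\tilde\rho$. So, after decreasing $c$, we have $\|\rho-H\|_{B_{r_1}}\le Ce^{-c\kappa}\|U\|_D$. By hypothesis, the part of $H$ of degree less than $M$ is an orthogonal projection of $H-\rho$, so it obeys this bound too. With $r'=(r_0+r_1)/2$, the rest of $H$ has norm at most $(r'/r_1)^M\|H\|_{B_{r_1}}$ on $B_{r'}$. This gives the asserted bound for $\|\rho\|_{B_{r'}}$. Now use \eqref{eq:ray} with $t=r'-r_0$.
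\end{proof}

The second lemma is a classical estimate of Harnack type.

\begin{lemma}\label{lem:A2}
Let $F$ be holomorphic with $|F|\le1$ in $\Re z>0$. Let $0<a\le\frac12$, $F(a)\ne0$ and $\kappa\ge1$. Then, with an absolute constant $C$,
\[
\frac1\kappa\int_{\kappa/2}^{2\kappa}\log\frac1{|F(t)|}\,dt\le\frac{C\kappa}a\log\frac1{|F(a)|}.
\]
\end{lemma}
\begin{proof}
Blaschke factorization gives $-\log|F|=V+\sum_wg_w$. Here $V\ge0$ is harmonic, $w$ runs over the zeros of $F$, and for $t>0$
\[
g_w(t)=\frac12\log\Big(1+\frac{4t\Re w}{|t-w|^2}\Big).
\]
Harnack's inequality gives $V(t)\le(t/a)V(a)$ for $t\ge a$. Also $g_w(a)\ge2a\Re w/(a+|w|)^2$. It therefore suffices to show
\[
\frac1\kappa\int_{\kappa/2}^{2\kappa}g_w(t)\,dt\le\frac{C\kappa\Re w}{(\kappa+|w|)^2}.
\]
If $|w|\ge4\kappa$ or $\Re w\le\kappa/4$, then $|t-w|\ge c(\kappa+|w|)$, and we use $\log(1+x)\le x$. Otherwise $\kappa\Re w/(\kappa+|w|)^2\ge\frac1{100}$, while the left side is bounded because the logarithm is locally integrable.
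\end{proof}

\end{document}
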